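\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\om}{\omega}
\newcommand{\pl}{\partial}
\newcommand{\vr}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GG}{\mathcal G}
\newcommand{\semi}{\mathfrak s}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{Universality of the Pearcey process\\ for arbitrary starting and target points}
\author{Claude}
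\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Take $n$ non-intersecting Brownian motions on the line, with arbitrary bounded starting points and target points whose empirical measures converge. For large $n$ the paths fill a deterministic cloud. We show that at every cusp of this cloud they fluctuate like the Pearcey process, provided no stray targets accumulate where the tangent of the cusp meets the final time. No regularity of the limiting measures and no rate of convergence is needed. Earlier results required all paths to share one of their two end points. We also determine when a gap between targets originates in a cusp. For finitely many targets it always does, unless the two groups of paths do not interact in the limit.
\end{abstract}

\section{Introduction}

Consider $n$ Brownian motions
$$x_1(s)<\dots<x_n(s),\qquad 0<s<1,$$
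of variance $s/n$, conditioned to leave from $b_1\le\dots\le b_n$ at $s=0$, to reach the targets $a_1\le\dots\le a_n$ at $s=1$, and not to meet in between. Coinciding end points are obtained as limits. The end points depend on $n$, and our only standing assumption is
\begin{equation}\label{data}
|a_i|,|b_i|\le L,\qquad \frac1n\sum_i\delta_{a_i}\to\mu_a,\qquad \frac1n\sum_i\delta_{b_i}\to\mu_b\quad\text{weakly}.
\end{equation}
Under (\ref{data}), the empirical measure at time $s$ converges in probability to a non-random measure $\varrho(s,x)dx$ \cite{GZ,G,BGH}. We call it the \emph{cloud}. Its density is continuous; see Section \ref{s2}.

The \emph{Pearcey process} $\mathcal P(\tau)$ is the determinantal process with extended kernel
\begin{align}
K^{\mathcal P}_{\tau,\tau'}(x,y)={}&-\frac1{4\pi^2}\int_X dV\int_{-i\infty}^{i\infty}dU\,
\frac{e^{-U^4/4+\tau'U^2/2-Uy}\,e^{V^4/4-\tau V^2/2+Vx}}{U-V}\nonumber\\
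&-\frac{\mathbf 1(\tau<\tau')}{\sqrt{2\pi(\tau'-\tau)}}\,e^{-\frac{(x-y)^2}{2(\tau'-\tau)}},\label{kernel}
\end{align}
where $X$ runs from $\pm\infty e^{i\pi/4}$ to $0$ and from $0$ to $\pm\infty e^{-i\pi/4}$.

This kernel goes back to Br\'ezin and Hikami \cite{BH}, Tracy and Widom \cite{TW} and Bleher and Kuijlaars \cite{BK}, who dealt with one starting point and two symmetric targets. Adler, Orantin and van Moerbeke \cite{AOvM} removed the symmetry. Capitaine and P\'ech\'e \cite{CP}, Claeys, Neuschel and Venker \cite{CNV}, and Neuschel and Venker \cite{NV} allowed general targets. In all these works there is a single starting point, so that the model is a Gaussian matrix with a deterministic source and has a double integral kernel. Cusp universality is also known for Wigner-type matrices \cite{EKS} and for lozenge tilings of polygons \cite{HYZ}.

Much less is known when both ends are spread out. Sine and Airy limits were proved for two symmetric starting points and targets in \cite{DKV}, and under regularity assumptions on the boundary data in \cite{Hu,AH1}. Already for two starting points and two targets, Delvaux and Kuijlaars \cite[\S1.9]{DK} list the Pearcey limit as expected but unproved. We prove it for all data (\ref{data}).

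Call $(s_0,x_0)$, with $0<s_0<1$, a \emph{cusp} with tangent $T$ and constant $\kappa>0$ if $T$ is an affine function with $T(s_0)=x_0$ and if, near this point, the zero set of $\varrho$ is $\{s\ge s_0,\ d_-(s)\le x\le d_+(s)\}$, where
\begin{equation}\label{cusp}
d_\pm(s)=T(s)\pm\frac{2+o(1)}{\kappa^2}\Big(\frac{s-s_0}3\Big)^{3/2}.
\end{equation}
Cusps at which two groups merge are covered by reversing time.

\begin{theorem}\label{T1}
Assume (\ref{data}) and let $(s_0,x_0)$ be a cusp. Suppose that some fixed neighborhood of $T(1)$ contains no target $a_i$ for large $n$. Then there are non-random times $s_n\to s_0$ and affine functions $T_n\to T$ such that, for all $\tau_1<\dots<\tau_m$ and with $s^{(i)}=s_n+\kappa^2\tau_in^{-1/2}$, the point processes
$$\Big\{\kappa^{-1}n^{3/4}\big(x_j(s^{(i)})-T_n(s^{(i)})\big)\Big\}_{1\le j\le n},\qquad 1\le i\le m,$$
converge jointly in law to $\mathcal P(\tau_1),\dots,\mathcal P(\tau_m)$. In particular, for finite unions $E_i$ of bounded intervals,
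$$\lim_{n\to\infty}\BP\Big(\bigcap_{i=1}^m\Big\{\text{all }x_j(s^{(i)})\in T_n(s^{(i)})+\frac{\kappa E_i^c}{n^{3/4}}\Big\}\Big)
=\BP\Big(\bigcap_{i=1}^m\{\mathcal P(\tau_i)\cap E_i=\emptyset\}\Big).$$
\end{theorem}

The point $T(1)$ always lies outside $\supp\mu_a$, so the hypothesis concerns only $o(n)$ stray targets. It cannot be dropped, since finitely many of them already change the kernel \cite{ADMV}. The centering is given in (\ref{center}). It must depend on $n$, because (\ref{data}) carries no rate.

The second result says when cusps occur. Let $(a_-,a_+)$ be a bounded component of $\R\setminus\supp\mu_a$ and put $\alpha=\mu_a((-\infty,a_-])$. Let $d_-(s)\le d_+(s)$ now be the smallest and largest $\alpha$-quantiles of the cloud. By the \emph{lower} and \emph{upper groups} we mean the first $k$ and last $n-k$ paths, where $k/n\to\alpha$. A group is \emph{run alone} if the other group is deleted before conditioning.

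\begin{theorem}\label{T2}
Assume (\ref{data}).

\noindent{\rm(i)} If $\varrho(s,d_-(s))=0$ for all $0<s<1$, then the groups do not interact in the limit: run alone, they have the clouds $\varrho\mathbf 1_{x<d_-}$ and $\varrho\mathbf 1_{x>d_+}$.

\noindent{\rm(ii)} Otherwise, let $s_0$ be the last time at which $d_-=d_+$. Then either $(s_0,d_\pm(s_0))$ is a cusp, with $a_-<T(1)<a_+$, or one of $d_\pm$ is affine on all of $[s_0,1]$. The latter is impossible if
\begin{equation}\label{thick}
\int\frac{d\mu_a(x)}{(x-a_-)^2}=\int\frac{d\mu_a(x)}{(x-a_+)^2}=\infty .
\end{equation}
\end{theorem}

Case (i) includes the tacnode \cite{DKZ}. Condition (\ref{thick}) holds for atoms, for densities bounded below and for square root edges.

\begin{corollary}\label{C}
Let the targets take finitely many fixed values, each with a positive limiting fraction, and let the starting points be arbitrary, subject to (\ref{data}). Fix two consecutive targets. Suppose that the two groups, run alone, overlap: at some time the upper edge of the lower cloud exceeds the lower edge of the upper cloud. Then the gap begins at a cusp, and the conclusion of Theorem \ref{T1} holds there. The groups overlap whenever $\mu_b((-\infty,b))<\alpha<\mu_b((-\infty,b])$ for some $b$.
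\end{corollary}

\noindent{\em Example:} Let a fraction $\alpha$ of the paths go from $b_-$ to $a_-$, and the rest from $b_+$ to $a_+$. Run alone, the groups fill ellipses of half-widths $2\sqrt{\alpha s(1-s)}$ and $2\sqrt{(1-\alpha)s(1-s)}$. These overlap exactly when
$$(a_+-a_-)(b_+-b_-)<\big(\sqrt\alpha+\sqrt{1-\alpha}\big)^2 .$$
This is the whole high temperature range of \cite{DK}. The case $b_-=b_+$ is that of \cite{AOvM}.

\medskip\noindent\underline{\it Remark:} As in \cite{AOvM,NV,HYZ}, the convergence is at finitely many times. We prove no rate for $s_n\to s_0$ and $T_n\to T$.

\medskip
The proof represents the paths by a Gaussian matrix with a \emph{random} source, as in \cite{G,AH2}. We show that at a cusp this source has a spectral gap and is sufficiently concentrated. A loop equation then shows that its time dependence acts, on the Pearcey scale, as a translation. This lets us compare the paths with Dyson's Brownian motion, to which \cite{NV} applies. Comparison with freely evolving paths at a cusp is the strategy of \cite{HYZ}, and the monotonicity of gaps that we use for it is a variant of the one in \cite{AH2}.

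\section{Non-intersecting Brownian motions and a random source}\label{s2}

Put
$$t=\frac{1-s}s,\qquad \lb_i(t)=\frac{x_i(s)}s .$$
This change of variables maps lines to lines, and turns the $i$th bridge into a Brownian motion leaving from $a_i$ with drift $b_i$. We work in these variables from now on. Write $\mu_t=\rho(t,x)dx$ for the cloud, with $\mu_0=\mu_a$, and set
$$N(t,x)=\mu_t((-\infty,x]),\qquad \gamma_\beta(t)=\min\{x:N(t,x)\ge\beta\}.$$
For a given $\alpha$, let $e_-=\gamma_\alpha$ and $e_+(t)=\sup\{x:N(t,x)\le\alpha\}$.

Let $A=\diag(a_i)$ and $B=U\diag(b_i)U^*$, where the unitary matrix $U$ has law proportional to $e^{n\Tr AB}dU$. Let $W$ be an independent Hermitian Brownian motion with $\E|W_{ij}(t)|^2=t/n$. Put
$$C_t=A+tB,\qquad X(t)=C_t+W(t),\qquad \la\,\cdot\,\ra=n^{-1}\Tr .$$

\begin{lemma}\label{model}
The process $\lb(t)$ has the law of the eigenvalues of $X(t)$. It satisfies
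\begin{equation}\label{sde}
d\lb_i=\frac{dw_i}{\sqrt n}+\frac1n\sum_{j\ne i}\frac{dt}{\lb_i-\lb_j}+v_i(\lb)\,dt,\qquad -L\le v_1\le\dots\le v_n\le L,
\end{equation}
with independent standard Brownian motions $w_i$, and $\E\la B\varphi(X(t))\ra=\E\,n^{-1}\sum v_i\varphi(\lb_i)$ for bounded $\varphi$. For Lipschitz functions $\psi$ on $\R^n$,
\begin{equation}\label{BL}
\Var\psi(\lb(t))\le \frac tn\sup|\nabla\psi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $I(X)=\int e^{n\Tr XB}dU$. By the Cameron--Martin formula, the law of $X$ on $[0,t]$ has density $e^{-nt|b|^2/2}I(X(t))/I(A)$ with respect to that of $A+W$. The eigenvalues of $A+W$ are Brownian motions killed at collision and Doob-transformed by the Vandermonde determinant $\Delta$. For distinct $b_i$, the Harish-Chandra--Itzykson--Zuber formula makes $\Delta I$ proportional to $\det(e^{n\lb_ib_j})$. By Karlin--McGregor, $\det(e^{n\lb_ib_j})e^{-n\lb\cdot b}$ is the probability that motions leaving from $\lb$ with drift $b$ never collide. This identifies the law, and coinciding end points follow by continuity.

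Girsanov's formula gives (\ref{sde}) with $v_i=n^{-1}\pl_i\log I(\diag\lb)$. These are ordered because $\log I$ is convex and symmetric. Given $X(t)$, the law of $U$ is proportional to $e^{n\Tr X(t)B}dU$. So $v_i$ is the conditional mean of the $i$th diagonal entry of $B$ in the eigenbasis of $X(t)$, which gives the bound on $v_i$ and the trace formula.

For distinct end points, the density of $\lb(t)$ at $x$ is a Gaussian of covariance $t/n$, multiplied by the conditional probability that independent paths through $x$ stay ordered. This factor is log-concave in $x$ by Pr\'ekopa's theorem, so (\ref{BL}) is the Brascamp--Lieb inequality \cite{BL}. It passes to limits.\footnote{Log-concavity is used for non-intersecting paths in a similar way in \cite{Wu}.}
\end{proof}

Since $X(t)$ has the law of $A+tB+\sqrt t\,W(1)$ and $\|W(1)\|\to2$, Weyl's inequality shows that every quantile $\gamma$ of $\mu_t$ satisfies
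\begin{equation}\label{weyl}
|\gamma(t)-\gamma(t')|\le L|t-t'|+2|\sqrt t-\sqrt{t'}|,\qquad t,t'\ge0 .
\end{equation}

We use the following results of Biane \cite{Bi}. Let $\nu$ be a compactly supported probability measure with Cauchy transform $g(\om)=\int d\nu(c)/(\om-c)$. Let $G$ be the Cauchy transform of its free convolution $\nu\boxplus\semi_t$ with the semicircle law of variance $t$. Put
$$H(\om)=\om+tg(\om),\qquad \om(z)=z-tG(z).$$
\begin{itemize}
\item[(B1)] $G$ is characterized by Pastur's equation $G=g\circ\om$. The function $\om$ maps $\C^+$ conformally onto $\{\om\in\C^+:t\int|\om-c|^{-2}d\nu<1\}$, with inverse $H$. On the closed upper half plane, $|G|\le t^{-1/2}$ and $G$ is $\frac13$-H\"older with constant $O(t^{-2/3})$, uniformly in $\nu$.
\item[(B2)] The density at $x\in\R$ is $\Im\om(x)/\pi t$. It is positive if and only if $H=x$ has a root in $\C^+$. That root is then simple and equals $\om(x)$.
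\item[(B3)] $\Re\om(x)$ is an increasing homeomorphism of $\R$. A real $\om\notin\supp\nu$ is of the form $\om(x)$ if and only if $H'(\om)\ge0$, and then $x=H(\om)$.
\end{itemize}
With $\Phi(\om)=\int\log(\om-c)\,d\nu$, the function $\Phi(\om(z))+(z-\om(z))^2/2t$ has derivative $G$ and equals $\log z+o(1)$ at infinity. Hence
\begin{equation}\label{count}
(\nu\boxplus\semi_t)((x,\infty))=\frac1\pi\Im\Big(\Phi(\om)+\frac{(x-\om)^2}{2t}\Big)\Big|_{\om=\om(x)} .
\end{equation}
The expression in parentheses is stationary in $\om$ at $\om(x)$.

Let $\nu^n_t$ be the spectral measure of $C_t$ and $R(z)=(z-C_t)^{-1}$. Define
$$g_n=\la R\ra,\quad p_n=\la BR\ra,\quad q_n=\la B^2R\ra,\quad Q_n(z,w)=\la R(z)BR(w)B\ra .$$
These depend on $t$, and a prime on them denotes the derivative in the spectral variable. One has
\begin{equation}\label{dt}
\pl_tg_n=-p_n',\qquad \pl_tp_n(z)=Q_n(z,z).
\end{equation}

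\begin{lemma}\label{source}
The measure $\nu_t^n$ converges in probability to a non-random $\nu_t$, and $\mu_t=\nu_t\boxplus\semi_t$. Off the real axis, $g_n$ and $p_n$ converge in $L^2$ to non-random functions $g,p$, analytic in both variables. Moreover $\Var g_n=O(n^{-2})$, uniformly on compact subsets of
$$\mathcal D=\Big\{(t,\om):t>0,\ \om\in\C^+,\ t\int|\om-c|^{-2}d\nu_t(c)<1\Big\},$$
and $\E\la B(z-X(t))^{-1}\ra\to p(t,\om(t,z))$ for $z\in\C^+$.
\end{lemma}

\begin{proof}
Let $\eta=\Im z>0$, $\mathcal R=(z-X(t))^{-1}$ and $\tilde\om=z-t\E\la\mathcal R\ra$, so that $\Im\tilde\om\ge\eta$. Gaussian integration by parts gives
$$(\tilde\om-C_t)\,\E[\mathcal R\,|\,B]=1+t\,\E\big[(\la\mathcal R\ra-\E\la\mathcal R\ra)\mathcal R\,\big|\,B\big].$$
By (\ref{BL}), $\Var\la\mathcal R\ra\le t/(n^2\eta^4)$. So the operator norm of $\E[\mathcal R|B]-R(\tilde\om)$ is $O(1/n)$ in $L^2$, and so is $g_n(t,\tilde\om)-\E\la\mathcal R\ra$.

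Now $\E\la\mathcal R\ra$ converges to the Cauchy transform $G(t,z)$ of $\mu_t$, locally uniformly in $(t,z)$ by Weyl's inequality. Hence $g_n(t,z-tG)\to G$ in $L^2$. As the supports are bounded, this gives the convergence of $\nu_t^n$ and Pastur's equation. By Rouch\'e's theorem, a compact subset of $\mathcal D$ is covered for large $n$ by the points $(t,\tilde\om)$ with $(t,z)$ in a fixed compact set. This gives the variance bound.

The functions $g_n,p_n$ are holomorphic and locally uniformly bounded for $|\Im\om|>L|\Im t|$. By Vitali's theorem, $g_n$ converges there in $L^2$ with its derivatives. So does $p_n$, by integrating the first identity in (\ref{dt}) from infinity. The last assertion follows from the estimate for $\E[\mathcal R|B]$.
\end{proof}

From now on $G,\om,H$ refer to $\nu_t$, unless stated otherwise. The quantiles of $\nu_t$ are $L$-Lipschitz in $t$. By (B1), $G$, $\om$ and $\rho$ are therefore jointly continuous, up to the real axis.

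Along a subsequence, $\E q_n$ and $\E Q_n$ converge locally uniformly off the real axis, to limits $q$ and $Q$. The identities (\ref{dt}) persist. The functions $p$ and $q$ are Cauchy transforms of real measures dominated by $L\nu_t$ and $L^2\nu_t$, and
\begin{equation}\label{Qbound}
|Q(z,z)|\le L^2\int|z-c|^{-2}d\nu_t(c).
\end{equation}
For any four functions $g,p,q,Q$, with $H(z)=z+tg(z)$, define
\begin{align*}
\mathcal S(z,w)={}&\big(H(z)-H(w)\big)Q(z,w)+t\,\frac{(p(z)-p(w))^2}{z-w}\\
&+g(z)p(w)-p(z)g(w)+q(z)-q(w).
\end{align*}
Let $\mathcal S_n$ be this expression for $g_n,p_n,q_n,Q_n$. The next lemma is a loop equation for the unitary group, of the type studied in \cite{CGM}.

\begin{lemma}\label{loop}
For non-real $z,w$, one has $\E\,\mathcal S_n(z,w)=0$. Hence $\mathcal S=0$ for the limiting functions.
\end{lemma}

\begin{proof}
Let $\delta_K$ be the derivative along $\delta_KB=[K,B]$. Invariance of Haar measure gives $\E[\delta_K\varphi+n\varphi\Tr(K[B,C_t])]=0$, first for anti-Hermitian $K$ and then for all $K$ by linearity. Take for $K$ the matrix unit $E_{ij}$, take $\varphi=(R(z)BR(w))_{ij}$, sum over $i,j$ and divide by $n^2$. Use
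$$\delta_KR=tR[K,B]R,\qquad \sum_{i,j}(YE_{ij}Y')_{ij}=\Tr Y\Tr Y',$$
and $\la R(z)BR(w)\ra=-(p_n(z)-p_n(w))/(z-w)$. The term $\delta_K\varphi$ contributes
$$t\big(g_n(z)-g_n(w)\big)Q_n+t\frac{(p_n(z)-p_n(w))^2}{z-w}+g_n(z)p_n(w)-p_n(z)g_n(w).$$
Since $C_tR(z)=zR(z)-1$, the other term contributes $(z-w)Q_n+q_n(z)-q_n(w)$. Lemma \ref{source} allows the passage to the limit.
\end{proof}

The unknown functions $q,Q$ can be eliminated. Suppose that $H$ takes the same value $x$ at three distinct points $z_1,z_2,z_3$. Then $g(z_i)=(x-z_i)/t$, and $p$ agrees at these points with a quadratic polynomial whose leading coefficient is the second divided difference $p_{123}$. Substituting gives the algebraic identity
\begin{equation}\label{three}
\sum_{\rm cyclic}\mathcal S(z_i,z_{i+1})=-(z_1-z_2)(z_2-z_3)(z_3-z_1)\,\frac{p_{123}\,(1+t^2p_{123})}t .
\end{equation}

\section{Proof of Theorem \ref{T1}}

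In the new variables the cusp is at a point $(t_c,x_c)$, with $t_c=(1-s_0)/s_0$. Its tangent is the line $\ell(t)=T(s)/s$, so $\ell(0)=T(1)$. The zero set lies in $t\le t_c$ and has half-width
$$\frac{2+o(1)}{\kappa_*^2}\Big(\frac{t_c-t}3\Big)^{3/2},\qquad \kappa_*=\kappa/s_0 .$$
Put $\om_c=\om(t_c,x_c)\in\R$. We need two propositions, which are proved in Sections \ref{s4} and \ref{s6}.

\begin{proposition}\label{geom}
The sides of a cusp are the quantiles $e_\pm$ for some $\alpha\in(0,1)$, and the following hold.

\noindent{\rm(a)} $\om_c\notin\supp\nu_{t_c}$. With $m_4=\int(\om_c-c)^{-4}d\nu_{t_c}$, one has $\kappa_*=t_cm_4^{1/4}$ and, at $(t_c,\om_c)$,
$$H'=H''=0,\quad H'''=-6t_cm_4,\quad p''=0,\quad \pl_tH=\frac{d\ell}{dt},\quad\pl_tH'=-\frac1{t_c}.$$

\noindent{\rm(b)} As $t\uparrow t_c$, the points $\om_\pm(t)=\om(t,e_\pm(t))$ satisfy $\om_\pm-\om_c\sim\pm c\sqrt{t_c-t}$ with $c>0$. Between them $H'>0$. The measure $\nu_t$ has mass $\alpha$ to the left of $\om_-$ and none in $[\om_-,\om_+]$.

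\noindent{\rm(c)} For $t_1<t_c$ close to $t_c$, the tangents $\Lambda_\pm$ to $e_\pm$ at $t_1$ satisfy $\Lambda_-\ge e_-$ and $\Lambda_+\le e_+$ on $[0,t_c]$. Also $\Lambda_-(0)<\ell(0)<\Lambda_+(0)$, and $\Lambda_\pm\to\ell$ as $t_1\uparrow t_c$.
\end{proposition}

Let $k$ be the number of targets below $\ell(0)$. By (c), $e_-(0)<\ell(0)<e_+(0)$, so $k/n\to\alpha$.

\begin{proposition}\label{gap}
Under the hypotheses of Theorem \ref{T1} there is $r>0$ such that the event
$$\GG=\{C_{t_c}\text{ has $k$ eigenvalues below }\om_c-3r\text{ and $n-k$ above }\om_c+3r\}$$
has probability $1-O(1/n)$.
\end{proposition}

We also quote two theorems. Both concern the eigenvalues of $C+W(t)$, where $C$ is deterministic and bounded uniformly in $n$, with spectral measure $\nu$ and Cauchy transform $g_\nu$.
\begin{itemize}
\item[(P)] \cite[Theorem 1.2(2)]{NV} Let $\om_n$ be a bounded real sequence whose distance from the spectrum of $C$ is bounded below, with $n^{1/4}g_\nu''(\om_n)\to0$. Put $t^*=-1/g_\nu'(\om_n)$ and $\kappa_n=t^*(-g_\nu'''(\om_n)/6)^{1/4}$. In the coordinates
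$$t=t^*-\kappa_n^2\tau n^{-1/2},\qquad x=\om_n+tg_\nu(\om_n)+\kappa_n\xi n^{-3/4},$$
the extended correlation kernel converges, after conjugation, locally uniformly to (\ref{kernel}). Hence the point processes at finitely many times converge jointly.
\item[(R)] \cite[Corollary 2.6]{EKS} Let $t$ lie in a compact subset of $(0,\infty)$. Let $\chi$ be the $j/n$-quantile of $\nu\boxplus\semi_t$, assumed interior to the support, and let $[\chi-\eta,\chi+\eta]$ have mass $1/n$. Suppose that, for $\Re z$ within a fixed distance of $\chi$, the distance from $\om(z)$ to the spectrum of $C$ is bounded below. Then for every $\vr>0$ the $j$th eigenvalue lies within $n^\vr\eta$ of $\chi$ with probability $1-O(1/n)$.
\end{itemize}

\medskip\noindent{\bf (i) Concentration of the source.}
On $\GG$, the resolvent of $C_t$ at $\om$ has norm at most $1/r$ on the complex polydisc $|t-t_c|\le r/L$, $|\om-\om_c|\le r$. In this section a bar denotes conditional expectation given $\GG$. Thus $\bar g=\E[g_n|\GG]$ is the Cauchy transform of $\bar\nu_t=\E[\nu^n_t|\GG]$. We claim that on a smaller fixed polydisc $\mathcal U$,
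\begin{equation}\label{conc}
\E\Big[\sup_{\mathcal U}|g_n-\bar g|^2\,\Big|\,\GG\Big]^{1/2}=O(n^{-9/10}).
\end{equation}

Regard $g_n-\bar g$ as a bounded holomorphic function with values in $L^2(\BP(\cdot|\GG))$. We use the two-constants theorem: if such a function has norm $O(1)$ on a disc and $O(n^{-\gamma})$ on a segment or subdisc $S$, then its norm is $O(n^{-\gamma\varpi})$, where $\varpi$ is the harmonic measure of $S$.

First take $S=\om_c+i[\eta,r]$. For small $\eta$, Beurling's estimate gives $\varpi\ge0.95$ on $|\om-\om_c|\le\eta$. Since $t_c\int(\om_c-c)^{-2}d\nu_{t_c}=1$, we have $\{t_c\}\times S\subset\mathcal D$. Hence $[t_c-\eta',t_c+\eta']\times S\subset\mathcal D$ for some $\eta'>0$. By Lemma \ref{source}, the norm is then $O(n^{-0.95})$ for these real $t$ and $|\om-\om_c|\le\eta$.

Next apply the same argument in the disc $|t-t_c|<\eta'$, with its real diameter as $S$. This gives the exponent $0.95^2>0.9$ on a complex polydisc, and Cauchy's formula yields (\ref{conc}). In particular the event
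$$\GG'=\GG\cap\Big\{\sup_{\mathcal U}|g_n-\bar g|\le n^{-4/5}\Big\}$$
has probability tending to $1$.

\medskip\noindent{\bf (ii) The centering.}
By Vitali's theorem, $\bar H=\om+t\bar g$ converges to $H$ near $(t_c,\om_c)$ with all derivatives. By Proposition \ref{geom}(a), the Jacobian of $(H',H'')$ does not vanish there. So for large $n$ the equations $\bar H'=\bar H''=0$ have a unique real solution $(t_n,\om_n)$ near $(t_c,\om_c)$, and it converges to that point. Put $\bar v=-t_n\bar p'(t_n,\om_n)$ and
\begin{equation}\label{center}
\begin{gathered}
\ell_n(t)=\om_n+t\bar g(t_n,\om_n)+(t-t_n)\bar v,\\
s_n=\frac1{1+t_n},\qquad T_n(s)=s\,\ell_n\Big(\frac{1-s}s\Big).
\end{gathered}
\end{equation}
Then $\ell_n\to\ell$, because $\pl_tH=g-tp'$. For $\theta,t=t_n+O(n^{-1/2})$, (\ref{dt}) gives
\begin{equation}\label{line}
\om_n+t\bar g(\theta,\om_n)=\ell_n(t)-(t-\theta)\bar v+O(1/n).
\end{equation}

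The key estimate is that, for some $c_0>0$,
\begin{equation}\label{key}
\bar p''(t_n,\om_n)=O(n^{-c_0}).
\end{equation}
To prove it, let $\mathcal S^\circ$ be the expression $\mathcal S$ formed from $\bar g,\bar p,\bar q,\bar Q$ at $t=t_n$. It is holomorphic and bounded near $(\om_c,\om_c)$. Let $z,w$ lie in a fixed small closed disc near $\om_c$ which avoids the real axis. There $\mathcal S_n$ is bounded, so Lemma \ref{loop} and Proposition \ref{gap} give $\E[\mathcal S_n|\GG]=O(1/n)$. Each product in $\mathcal S_n$ has a factor which is either $g_n$ or an average of $p_n'=-\pl_tg_n$. So (\ref{conc}) gives $\mathcal S^\circ=O(n^{-9/10})$ for these $z,w$. Applying the two-constants theorem in each variable, we get $\mathcal S^\circ=O(n^{-4c_0})$ on a fixed neighborhood of $(\om_c,\om_c)$, for some $c_0>0$.

The equation $\bar H(t_n,z)=\bar H(t_n,\om_n)+n^{-3c_0}$ has three roots whose distances from $\om_n$ and from each other are of order $n^{-c_0}$. Identity (\ref{three}) gives $\bar p_{123}(1+t_n^2\bar p_{123})=O(n^{-c_0})$. But $\bar p_{123}=\frac12\bar p''(t_n,\om_n)+O(n^{-c_0})$, which tends to $0$ by Proposition \ref{geom}(a). This proves (\ref{key}).

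\medskip\noindent{\bf (iii) Two mesoscopic quantiles.}
Fix $0<\vr<\min(c_0,1/8)$ and put
$$\delta=n^{-1/4+\vr},\qquad M=\lfloor n\delta^4\rfloor .$$
Let $\theta,t=t_n+O(n^{-1/2})$. Work on $\GG'$, and let $\nu$ be any convex combination of $\bar\nu_\theta$ and $\nu^n_\theta$. It has mass exactly $k/n$ to the left of a fixed gap around $\om_c$. The first two derivatives of $H_\nu=\om+tg_\nu$ at $\om_n$ are $O(n^{-1/2})$. Hence, locally uniformly in $\zeta$,
$$H_\nu(\om_n+\delta\zeta)=H_\nu(\om_n)-\delta^3\big(t_cm_4\zeta^3+o(1)\big).$$
Let $x=H_\nu(\om_n)+\delta^3\xi$, with $\xi$ in a compact subset of $\R\setminus\{0\}$. By (B2) and Rouch\'e's theorem, $\om(x)=\om_n+\delta(\zeta+o(1))$, where $t_cm_4\zeta^3=-\xi$ and $\Im\zeta>0$. Formula (\ref{count}) now gives
\begin{align*}
(\nu\boxplus\semi_t)((-\infty,x])-\frac kn&=-\frac1{\pi t}\Im\int_{\om_n}^{\om(x)}(H_\nu-x)\,d\om\\
&=\delta^4\big(c\operatorname{sgn}(\xi)|\xi|^{4/3}+o(1)\big)
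\end{align*}
with $c>0$. So the $(k\pm M)/n$-quantiles $\chi$ lie at distance of order $\delta^3$ on either side of $H_\nu(\om_n)$. They satisfy $\om(\chi)=\om_n+O(\delta)$, and the density is of order $\delta$ on an interval of length of order $\delta^3$ around each.

When $\nu$ varies smoothly at fixed $t$, differentiating (\ref{count}) gives
\begin{equation}\label{var}
\dot\chi=t\,\frac{\Im\dot\Phi(\om)}{\Im\om},\qquad \om=\om(\chi).
\end{equation}
Let $\chi_\pm(\theta,t)$ be the two quantiles for $\nu=\bar\nu_\theta$. They are not random. We use (\ref{var}) twice.

First move $\nu$ linearly from $\bar\nu_\theta$ to $\nu_\theta^n$. The masses on either side of the gap do not change, so $\dot\Phi$ is real on the gap. Its derivative in $\om$ is $O(n^{-4/5})$. Hence the quantiles move by $O(n^{-4/5})$.

Now apply (R), conditionally on $B$. Its hypothesis holds: by (B1), the function $\om(z)$ for $\nu_\theta^n$ converges uniformly to $\om(t_c,z)$, so it is close to $\om_c$ for $z$ close to $x_c$, and $\Im\om(z)\ge\Im z$ everywhere. Here $\eta$ is of order $1/(n\delta)=n^{-3/4-\vr}$. Thus, in probability,
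\begin{equation}\label{rig}
\text{the $(k\pm M)$th eigenvalue of }C_\theta+W(t)\text{ is }\chi_\pm(\theta,t)+o(n^{-3/4}).
\end{equation}

Secondly, vary $\theta$ in $\bar\nu_\theta$. Then $\dot\Phi=-\bar p$, and by (\ref{key}),
$$\pl_\theta\chi_\pm=-t\bar p'(\theta,\Re\om)+O(\delta^2)=\bar v+O(n^{-c_0}\delta+\delta^2).$$
By the choice of $\vr$,
\begin{equation}\label{shift}
\chi_\pm(t,t)-\chi_\pm(\theta,t)=(t-\theta)\bar v+o(n^{-3/4}).
\end{equation}

\medskip\noindent{\bf (iv) Comparison with Dyson's Brownian motion.}
The times $s^{(i)}$ correspond to $t^{(i)}=t_n-(\kappa_*^2\tau_i+o(1))n^{-1/2}$. Fix $\theta=t_n-Kn^{-1/2}$ smaller than all of them. For $t\ge\theta$, let $y(t)$ solve (\ref{sde}) with the same $w_i$, without the drifts $v_i$, and with $y(\theta)=\lb(\theta)$. This is Dyson's Brownian motion started from the spectrum of $X(\theta)$. So it has the law of the eigenvalues of $C_\theta+W(t)$, $t\ge\theta$.

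We claim that
\begin{equation}\label{mono}
\lb_j(t)-y_j(t)\quad\text{is non-decreasing in }j .
\end{equation}
Let $D_j=\lb_{j+1}-\lb_j$, and let $\tilde D_j$ be the gaps of $y$. The repulsion contributes to the drift of $D_j$ the term
$$\frac2{nD_j}-\frac1n\sum_{l\ne j,j+1}\frac{D_j}{(\lb_j-\lb_l)(\lb_{j+1}-\lb_l)},$$
which is increasing in each of the other gaps. The noise cancels in $D-\tilde D$. So this vector starts from $0$ and solves a linear differential equation with continuous coefficients, non-negative off-diagonal entries and forcing $v_{j+1}-v_j\ge0$. Hence $D\ge\tilde D$, which is (\ref{mono}).

By (\ref{rig}) and (\ref{shift}), the relation
\begin{equation}\label{coupling}
\lb_j(t^{(i)})-y_j(t^{(i)})=(t^{(i)}-\theta)\bar v+o(n^{-3/4})
\end{equation}
holds in probability for $j=k\pm M$. By (\ref{mono}) it holds uniformly for $|j-k|\le M$. Since $\delta^3\gg n^{-3/4}$, step (iii) and (\ref{line}) show that all other particles of both systems leave every bounded window on the Pearcey scale.

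Finally apply (P) to $C_\theta$, conditionally on $B$ in $\GG'$. At $(\theta,\om_n)$ we have $g_n''=O(n^{-1/2})$ and, by (\ref{key}),
$$g_n'=-\frac1{t_n}+(t_n-\theta)\bar p''(t_n,\om_n)+O(n^{-4/5})=-\frac1{t_n}+o(n^{-1/2}).$$
So $t^*=t_n+o(n^{-1/2})$ and $\kappa_n\to\kappa_*$. By (\ref{line}), the center in (P) is $\ell_n(t)-(t-\theta)\bar v+o(n^{-3/4})$. Thus the points
$$\kappa_*^{-1}n^{3/4}\big(y_j(t^{(i)})+(t^{(i)}-\theta)\bar v-\ell_n(t^{(i)})\big)$$
converge jointly to the $\mathcal P(\tau_i)$. By (\ref{coupling}), so do the points $\kappa_*^{-1}n^{3/4}(\lb_j-\ell_n)(t^{(i)})$. Since $x_j-T_n=s(\lb_j-\ell_n)$ and $s_0\kappa_*=\kappa$, this proves Theorem \ref{T1}, given the two propositions.\qed

\section{Analysis of the complex Burgers equation}\label{s4}

In this section we prove Proposition \ref{geom}. Let $\Omega=\{\rho>0\}$ and $Z=\{\rho=0\}$, as subsets of the half plane $t>0$. On $\Omega$, evaluating $g$ and $p$ at $\om(t,x)$, put
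$$\sigma=\pi\rho=-\Im g,\qquad v=\frac{\Im p}{\Im g},\qquad u=v+\Re g,\qquad f=u+i\sigma .$$
These are real analytic by (B2), and $|v|\le L$, $|f|\le L+t^{-1/2}$. The next equations are due to Matytsin \cite{M} and Guionnet \cite{G}. We derive them because we need this formula for $u$.

\begin{lemma}\label{burgers}
With $\sigma u=\sigma u^2=0$ on $Z$, one has in the sense of distributions
\begin{equation}\label{euler}
\sigma_t+(\sigma u)_x=0,\qquad (\sigma u)_t+(\sigma u^2-\sigma^3/3)_x=0 .
\end{equation}
In particular $f_t+ff_x=0$ on $\Omega$.
\end{lemma}

\begin{proof}
Dividing $\mathcal S=0$ by $z-w$ and letting $w\to z$ gives
$$H'\,\pl_tp+tp'^2+g'p-p'g+q'=0 .$$
Let $P(t,z)$ and $S(t,z)$ be the values of $p$ and $q$ at $\om(t,z)$. From $\om_z=1/H'$ and $\om_t=-(g-tp')/H'$ we get
$$G_t=-(P+G^2/2)_z,\qquad (P+G^2/2)_t=-(S+PG+G^3/3)_z .$$
By (B1), $G,P,S$ are bounded, locally uniformly in $t$. Let $z\to x\in\R$. On $Z$ their imaginary parts tend to $0$, being $O(|\Im G|)$.

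On $\Omega$, the function $H$ takes the same value at $\om$ and at its complex conjugate, and $\Im\om=t\sigma$. For this pair of points, $\mathcal S=0$ reads $\sigma v^2+\Im(G\overline P)+\Im S=0$. Hence
$$\Im(P+G^2/2)=-\sigma u,\qquad \Im(S+PG+G^3/3)=-\sigma u^2+\sigma^3/3,$$
and (\ref{euler}) follows by bounded convergence.
\end{proof}

Consequently $N$ is $C^1$, with $N_t=-\rho u$ and $N_x=\rho$. It is constant along Lipschitz curves in $Z$. Inside $\Omega$, the quantile curves have velocity $u$.

\begin{lemma}\label{sard}
Fix $t_2>0$. For almost every $\beta$ with $(t_2,\gamma_\beta(t_2))\in\Omega$, the curve $\gamma_\beta$ stays in $\Omega$ for all $0<t\le t_2$.
\end{lemma}

\begin{proof}
By Lemmas \ref{model} and \ref{source}, the measure $\E\,n^{-1}\sum v_i\delta_{\lb_i}$ converges to the measure with Cauchy transform $P$, which is $v\rho\,dx$. If $\varphi,\psi\ge0$ are continuous and the support of $\varphi$ lies to the left of that of $\psi$, then
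$$\sum v_i\varphi(\lb_i)\sum\psi(\lb_j)\le\sum\varphi(\lb_i)\sum v_j\psi(\lb_j).$$
Taking expectations and limits shows that $v$ is non-decreasing in $x$.

By (B3), $\Re g=(x-\Re\om)/t$ is a difference of monotone functions. So the integral of $|u_x|$ over a time slice of $\Omega$ is bounded, locally uniformly in $t$. Since $d\beta=\rho\,dx$ and $\rho$ is bounded, Fubini's theorem shows that for almost every $\beta$,
$$\int_{t_0}^{t_2}(\mathbf 1_\Omega|u_x|)(t,\gamma_\beta(t))\,dt<\infty\qquad\text{for all }t_0>0 .$$
In $\Omega$, the derivative of $\log\sigma$ along $\gamma_\beta$ is $-u_x$. So $\sigma$ cannot reach $0$ as $t$ decreases from $t_2$.
\end{proof}

For the rest of the section, assume that $\alpha\in(0,1)$ and $t_2$ satisfy
\begin{equation}\label{inter}
(t_2,e_-(t_2))\in\Omega .
\end{equation}
Choose $\beta_-<\alpha<\beta_+$ as in Lemma \ref{sard}, so close to $\alpha$ that the segment joining the two curves at time $t_2$ lies in $\Omega$. For $0<t_0<t_2$, consider the region
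$$\mathcal Q=\{t_0\le t\le t_2,\ \gamma_{\beta_-}(t)\le x\le\gamma_{\beta_+}(t)\}.$$
Its base is $J=(\gamma_{\beta_-}(t_0),\gamma_{\beta_+}(t_0))$, and its other three sides form an arc $\Gamma\subset\Omega$.

We use the complex characteristic coordinate, familiar from dimer models \cite{KO,ADPZ} and used for bridges in \cite{Hu}:
$$h=h_{t_0}=x-(t-t_0)f,\qquad \Im h=-(t-t_0)\sigma .$$
Apart from its end points, $h(\Gamma)$ lies in the lower half plane $\C^-$. Let $D_{t_0}$ be the component of $\C^-\setminus h(\Gamma)$ which borders $J$.

\begin{lemma}\label{degree}
Each $w\in D_{t_0}$ has exactly one preimage $\Pi(w)$ under $h$ in $\mathcal Q\cap\Omega$. The map $\Pi$ is a local diffeomorphism, and $F_{t_0}=f\circ\Pi$ is holomorphic. The difference $V_{t_0}=F_{t_0}-G(t_0,\cdot)$ extends holomorphically across $J$ and is real on $J$.
\end{lemma}

\begin{proof}
By the Burgers equation, $df=f_x(dx-f\,dt)$ and $dh=h_x(dx-f\,dt)$. Near a point of $\Omega$ with time $t'$, the map $h_{t'}$ is therefore a positively oriented chart. In this chart $f$ and $h$ are holomorphic. Moreover $h$ is not locally equal to a constant $w\in\C^-$. Otherwise $(t-t_0)\sigma=-\Im w$ on a whole component of $\Omega$, which is impossible because $\sigma$ is continuous and has compact support in $x$. So the solutions of $h=w$ are isolated and have positive local degree.

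They lie in the compact set where $\sigma\ge|\Im w|/(t_2-t_0)$. Take $\eta>0$ smaller than this bound and than $\min_\Gamma\sigma$. Replacing $u$ by $\min(1,\sigma/\eta)u$ turns $h$ into a continuous map on all of $\mathcal Q$. It has the same $w$-points as $h$, and it equals $h$ on $\Gamma$ and $x$ on the base. The image of the boundary has winding number $0$ around points above $J$, and traverses $J$ once. So it has winding number $\pm1$ around $w\in D_{t_0}$. Hence there is exactly one solution, and it is simple. This proves the assertions about $\Pi$ and $F_{t_0}$.

Now let $w\to x\in J$. Since $h$ is a chart at the points of $\Omega$ on the base, uniqueness gives
\begin{equation}\label{base}
(t_0,x)\in\Omega\quad\Longrightarrow\quad\Pi(w)\to(t_0,x).
\end{equation}
Suppose instead that $(t_0,x)\in Z$, and take a limit point of $\Pi(w)$. If its time is $t_0$, it equals $(t_0,x)$, because $f$ is bounded. If its time is larger, then $\sigma=-\Im w/(t-t_0)\to0$. So $\Im F_{t_0}(w)\to\sigma(t_0,x)$ in all cases. From the lower half plane, $\Im G(t_0,w)$ has the same limit. Schwarz reflection finishes the proof.
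\end{proof}

Let $(t_*,x_*)\in\pl\Omega$, with $0<t_*<t_2$ and $N(t_*,x_*)=\alpha$. A \emph{characteristic} at this point is a line $\ell(t)=x_*+(t-t_*)u_*$, where $u_*$ is the limit of $u$ along some sequence in $\Omega$ converging to $(t_*,x_*)$. One exists, since $u$ is bounded.

\begin{lemma}\label{ray}
Every such characteristic satisfies $e_-\le\ell\le e_+$ on $[0,t_*]$.
\end{lemma}

\begin{proof}
Let $t_0<t_*$ and suppose $\ell(t_0)\in J$. The map $h_{t_0}$ sends the defining sequence to points of $\C^-$ converging to $\ell(t_0)$. By (\ref{base}), $(t_0,\ell(t_0))\notin\Omega$. So, going backward from $t_*$, the line stays in the closed set $Z$ as long as it is strictly between the curves $\gamma_{\beta_\pm}$. These curves lie in $\Omega$, so it never reaches them. Hence $N=\alpha$ along the line. The case $t=0$ follows from (\ref{weyl}).
\end{proof}

\begin{proposition}\label{local}
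Assume (\ref{inter}). Let $0<t_c<t_2$, with $e_-(t_c)=e_+(t_c)=x_c$ and $e_-<e_+$ just before $t_c$. Let $\ell$ be a characteristic at $(t_c,x_c)$. If $e_-(t_0)<\ell(t_0)<e_+(t_0)$ for some $0<t_0<t_c$, then $(t_c,x_c)$ is a cusp with tangent $\ell$ and sides $e_\pm$, and {\rm(a)--(c)} of Proposition \ref{geom} hold.
\end{proposition}

\begin{proof}
The point $(t_c,x_c)$ is a limit of points of $Z$, and $x_c\in\supp\mu_{t_c}$. So it does lie on $\pl\Omega$.

{\bf (i)} We first show that $\om_c\notin\supp\nu_{t_c}$. Put $w_*=\ell(t_0)$. It lies outside $\supp\mu_{t_0}$, so by Lemma \ref{degree} the function $F=F_{t_0}$ is holomorphic near $w_*$ and real on the real axis. If $\Pi(w)$ has time $t$, then $\Im F(w)/\Im w=-1/(t-t_0)$. Along the sequence defining $\ell$, this gives $F'(w_*)=-1/(t_c-t_0)$, while $F(w_*)=u_*$. Therefore
$$z(w):=w+(t_c-t_0)F(w)=h_{t_c}(\Pi(w))$$
satisfies $z(w_*)=x_c$ and $z'(w_*)=0$. It is not constant, since $\Im z=-(t-t_c)\sigma$ and $\Pi$ is open.

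So there is an open set of $w\in\C^-$, accumulating at $w_*$, on which $\Im z(w)<0$. For these $w$, the point $\Pi(w)$ has time larger than $t_c$. Lemma \ref{degree}, with base time $t_c$, gives
$$F(w)=F_{t_c}(z(w))=G(t_c,z(w))+V_{t_c}(z(w)).$$
Put $\phi=F-V_{t_c}\circ z$ and $\psi=z-t_c\phi$. Both are holomorphic near $w_*$ and real on the real axis. Also $\psi(w_*)=\om_c$ and $\psi'(w_*)=t_c/(t_c-t_0)>0$. Pastur's equation says $g(t_c,\psi(w))=\phi(w)$ on the open set above, and hence on a lower half disc. So $g(t_c,\cdot)=\phi\circ\psi^{-1}$ continues across $\om_c$ with real values. This proves the claim.

Since $H\circ\psi=z$, we have $H'(t_c,\om_c)=0$. If $H''$ were non-zero there, then $H'>0$ on one side of $\om_c$. By (B3), $\mu_{t_c}$ would have a gap next to $x_c$, contrary to $e_-=e_+$. So $H''=0$, while $H'''=-6t_cm_4<0$.

{\bf (ii)} For $t$ near $t_c$, a fixed disc around $\om_c$ avoids $\supp\nu_t$. On a smaller disc, $\pl_tH=g-tp'$ is Lipschitz in $t$, by (\ref{dt}) and (\ref{Qbound}). With $\zeta=\om-\om_c$, this gives
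\begin{equation}\label{exp}
\begin{aligned}
H&=x_c+(t-t_c)(h_0+h_1\zeta)-t_cm_4\zeta^3+O\big(|\zeta|^4+(t-t_c)^2\big),\\
H'&=h_1(t-t_c)-3t_cm_4\zeta^2+o\big(|\zeta|^2+|t-t_c|\big),
\end{aligned}
\end{equation}
where $h_0=\pl_tH$ and $h_1=-1/t_c-t_cp''$ are evaluated at $(t_c,\om_c)$.

For non-real $x$ near $x_c$, the three roots of $H(t_c,\cdot)=x$ near $\om_c$ are distinct and non-real. Apply Lemma \ref{loop} and (\ref{three}), and let $x\to x_c$. We find that $p''/2$ is either $0$ or $-t_c^{-2}$. In the second case $h_1>0$, so $H'<0$ on a fixed real neighborhood of $\om_c$ for $t$ just before $t_c$. This contradicts (B3), since $\om(t,e_-(t))$ is real and tends to $\om_c$. Thus $p''=0$ and $h_1=-1/t_c$.

By (\ref{exp}), the real set $\{H'\ge0\}$ near $\om_c$ is empty for $t>t_c$. For $t\le t_c$ it is an interval $[\om_-,\om_+]$, with
$$\om_\pm-\om_c\sim\pm\Big(\frac{t_c-t}{3t_c^2m_4}\Big)^{1/2}.$$
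By (B3), its image under $H$ is the zero set of $\rho(t,\cdot)$ near $x_c$. This interval of zeros contains $[e_-,e_+]$, and so equals it. Therefore
$$e_\pm(t)=H(t,\om_\pm)=x_c+h_0(t-t_c)\pm\frac{2+o(1)}{t_c^2\sqrt{m_4}}\Big(\frac{t_c-t}3\Big)^{3/2}.$$
This is a cusp with $\kappa_*=t_cm_4^{1/4}$. Formula (\ref{count}) gives the statement on masses in (b).

{\bf (iii)} On $\Omega$ we have $u=\Re g-t\Im p/\Im\om$. As we approach a point $(t,e_\pm(t))$ near the cusp, this tends to $\pl_tH(t,\om_\pm)$. At the cusp the limit is $h_0$, so $\ell$ is the tangent. This completes (a).

For $t<t_c$ the limit is $de_\pm/dt$, because $H'(\om_\pm)=0$. So by Lemma \ref{ray}, each tangent to $e_-$ at a time near $t_c$ lies above $e_-$ at all earlier times. Hence the slope of the chord of $e_-$ from $t_1$ to $t$ is non-increasing for $t\in(t_1,t_c)$. It follows that $\Lambda_-\ge e_-$ on $[t_1,t_c]$ as well as on $[0,t_1]$. Finally $e_-(t_1)<\ell(t_1)$, and the slope of $\Lambda_-$ is
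$$h_0+h_1(\om_--\om_c)+O(t_c-t_1),$$
which exceeds $h_0$ and tends to it. So $\Lambda_-(0)<\ell(0)$ and $\Lambda_-\to\ell$. The other side is symmetric.
\end{proof}

\noindent{\it Proof of Proposition \ref{geom}:} Near a cusp, $N$ is constant on the zero set, since it is constant along the tangent and on each time slice. Call its value $\alpha$. The density is positive on both sides, so $0<\alpha<1$ and the sides are $e_\pm$. By (\ref{weyl}), condition (\ref{inter}) holds for $t_2$ slightly larger than $t_c$. By Lemma \ref{ray}, a characteristic at the cusp stays between the sides. It is therefore the tangent, which lies strictly between them just before $t_c$. Proposition \ref{local} applies.\qed

\section{Proof of Theorem \ref{T2}}

Here $e_\pm(0)=a_\pm$.

\medskip\noindent{\bf (i)} Suppose that the curve $e_-$ lies in $Z$. Put $Y(t,x)=\int(x-x')_+\,d\mu_t(x')$. By (\ref{euler}), $Y$ is $C^2$, with
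$$Y_{xx}=\rho,\qquad Y_{tx}=-\rho u,\qquad Y_{tt}=\rho u^2-\pi^2\rho^3/3 .$$
These vanish on $Z$, so $Y_t$ is constant along the locally Lipschitz curve $e_-$. Since $Y_x=\alpha$ there, the function
$$\mathfrak m(t)=\int_0^\alpha\gamma_\beta(t)\,d\beta=\alpha e_-(t)-Y(t,e_-(t))$$
has derivative $-Y_t(t,e_-(t))$. So it is affine. Weyl's inequality at $t\to0$ and $t\to\infty$ identifies it as $\lim n^{-1}\sum_{i\le k}(a_i+tb_i)$.

We now use the \emph{monotone coupling} \cite{CH,AH2}: non-intersecting Brownian bridges between a floor and a ceiling increase stochastically when their end points, floor or ceiling are raised. Let $\tilde\lb_1,\dots,\tilde\lb_k$ be the lower group run alone. Removing the ceiling $\lb_{k+1}$ gives a coupling with $\tilde\lb_i\ge\lb_i$. Taking the trace in the matrix model gives $\E\sum\tilde\lb_i(t)=\sum_{i\le k}(a_i+tb_i)$. Hence
$$\E\,\frac1n\sum_{i\le k}|\tilde\lb_i(t)-\lb_i(t)|\to\mathfrak m(t)-\mathfrak m(t)=0 .$$
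So the lower group has the same cloud whether or not it is run alone. The same holds for the upper group.

\medskip\noindent{\bf (ii)} Now (\ref{inter}) holds for some $t_2$. Let $t_c>0$ be the first time at which $e_-=e_+$. The point $(t_c,e_\pm(t_c))$ is in $Z$, so $t_c<t_2$. Take a characteristic $\ell$ there. If it lies strictly between $e_-$ and $e_+$ at some time, Proposition \ref{local} gives a cusp, with $a_-<\ell(0)<a_+$. Otherwise, by Lemma \ref{ray} and continuity, $\ell$ coincides with one of the two sides on $[0,t_c]$. Say $\ell=e_-$. We must show that
\begin{equation}\label{finite}
\int(x-a_-)^{-2}d\mu_a(x)<\infty .
\end{equation}

\begin{lemma}\label{atom}
Suppose that $\mu_a$ has an atom at $a_-$ and no mass in $(a_-,a_-+2d)$. Let $\alpha=\mu_a((-\infty,a_-])$, where $\alpha=1$ is allowed. Then $e_-(t)\ge a_-+c\sqrt t$ for some $c>0$ and all small $t$.
\end{lemma}

\begin{proof}
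The measure $\nu_t$ has no mass in $(a_-+Lt,a_-+2d-Lt)$ and mass $\alpha$ to the left of this interval. It has mass at least $\mu_a(\{a_-\})$ within $Lt$ of $a_-$. For small $c$ and $t$, the concave function $H'$ is therefore negative at $a_-+2c\sqrt t$ and positive at $a_-+d$. Let $\om_-$ be its zero in between. By (B3) and (\ref{count}), $e_-(t)=H(\om_-)\ge\om_--O(t)$.
\end{proof}

Since $e_-$ is affine, $\mu_a$ has no atom at $a_-$. Hence $\gamma_{\beta_-}(0)<a_-<\gamma_{\beta_+}(0)$. We let $t_0\to0$ in Lemma \ref{degree}. On the part of $\Gamma$ where $t$ is small, $h=x+O(\sqrt t)$ stays away from $a_-$. On the rest of $\Gamma$, $\Im h$ stays away from $0$. So for all small $t_0$, the set $D_{t_0}$ contains the lower half of a fixed disc $|w-a_-|\le r$.

There $|\Im w|=(t-t_0)\sigma\le\sqrt t$, so $|F_{t_0}(w)|\le L+1/|\Im w|$. Thus $|V_{t_0}|\le C/|\Im w|$ on the whole disc, by reflection. On its boundary, $|(w-a_-)^2-r^2|=2r|\Im w|$. The maximum principle for $((w-a_-)^2-r^2)V_{t_0}$ bounds $V_{t_0}$ on smaller discs, uniformly in $t_0$. Consequently $|\Im V_{t_0}|\le C|\Im w|$ for $|w-a_-|\le r/2$. If $\Pi(w)$ has time $t$, this gives
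$$\int\frac{d\mu_{t_0}(x)}{|w-x|^2}=\frac{\Im G(t_0,w)}{|\Im w|}\le\frac1{t-t_0}+C .$$
Let $\Pi(w)$ run through the sequence defining $\ell$. Fatou's lemma gives
$$\int\frac{d\mu_{t_0}(x)}{(\ell(t_0)-x)^2}\le\frac1{t_c-t_0}+C .$$
Letting $t_0\to0$ proves (\ref{finite}), by lower semicontinuity. This ends the proof of Theorem \ref{T2}.\qed

\medskip\noindent{\it Proof of Corollary \ref{C}:} Overlap excludes case (i) of Theorem \ref{T2}, and (\ref{thick}) holds because $a_\pm$ are atoms. So there is a cusp with $T(1)\in(a_-,a_+)$. This interval contains no targets, so Theorem \ref{T1} applies.

If $b$ is as stated, then the limiting starting measure of the lower group has an atom at its top point $b$. Apply Lemma \ref{atom} to this group run alone, after reversing time and rescaling. Its upper edge is at least $b+c\sqrt s$ for small $s$. Likewise the lower edge of the upper group is at most $b-c\sqrt s$. So the groups overlap.\qed

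\section{An estimate for the gap of the source}\label{s6}

It remains to prove Proposition \ref{gap}. Let $c_1(t)\le\dots\le c_n(t)$ be the eigenvalues of $C_t$. We bound $c_k$ from above; the lower bound for $c_{k+1}$ is symmetric. Write $\Lambda=\Lambda_-$ and $\om_-=\om_-(t_1)$. By Proposition \ref{geom} and the hypothesis on the targets, we can fix $t_1<t_c$ so close to $t_c$ that
$$a_k\le\Lambda(0)\ \text{ for large }n,\qquad \om_-<\om_c-L(t_c-t_1).$$
Fix $\om_-<\om''<\om'<\om_c-L(t_c-t_1)$ and put $x''=H(t_1,\om'')>e_-(t_1)$. By Weyl's inequality, it suffices to prove
\begin{equation}\label{goal}
\BP(c_k(t_1)\ge\om')=O(1/n).
\end{equation}

\begin{lemma}\label{noout}
$\BP(\lb_k(t_1)\ge x'')=O(1/n)$.
\end{lemma}

\begin{proof}
Let $\vr>0$ be small and $l=\lfloor\vr^2n\rfloor$. For sufficiently small fixed $t'>0$, the following hold with probability tending to $1$:
$$\lb_k\le\Lambda+\vr\ \text{ at $t'$ and at $t_c$},\qquad \lb_{k-l}\le\Lambda+\vr\ \text{ on }[t',t_c].$$
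At $t'$, use $\lb_k(t')\le a_k+Lt'+\|W(t')\|$. At $t_c$, use $e_+(t_c)=e_-(t_c)\le\Lambda(t_c)$. For $\lb_{k-l}$, use $e_-\le\Lambda$ and the convergence of the empirical measure on a fine grid of times. Between grid points, use Weyl's inequality: the increments of $W$ on an interval of length $\eta$ have norm $O(\sqrt\eta)$ with probability tending to $1$.

Condition on everything except the $l$ paths $\lb_{k-l+1},\dots,\lb_k$ on $(t',t_c)$. By the monotone coupling, on the above event they are dominated by $l$ non-intersecting bridges with no ceiling, with floor $\Lambda+\vr$, and with distinct end points within $\vr$ of $\Lambda+K\vr$, for any $K\ge3$.

Without the floor, the matrix model shows that these bridges stay within $\vr+C\sqrt{l/n}\le(1+C)\vr$ of $\Lambda+K\vr$, with probability tending to $1$. Here $C$ depends only on $t_c$. For $K>C+3$, conditioning on the floor therefore has no effect in the limit. Thus $\lb_k(t_1)\le e_-(t_1)+O(\vr)$ with probability tending to $1$.

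For small $\vr$, the median of $\lb_k(t_1)$ is then below $x''$ by a fixed amount. By (\ref{BL}), its variance is at most $t_1/n$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{outlier}
Let $C$ be a bounded deterministic sequence of Hermitian matrices whose spectral measures converge to $\nu_{t_1}$, and whose $k$th eigenvalue is at least $\om'$. Then the $k$th eigenvalue of $C+W(t_1)$ is at least $x''$ with probability tending to $1$.
\end{lemma}

\begin{proof}
Replace each of the first $k-1$ eigenvalues of $C$ by its minimum with $\om_-$. This gives $\tilde C\le C$, with exactly $k-1$ eigenvalues below the gap $(\om_-,\om')$. By Proposition \ref{geom}(b), its spectral measure $\tilde\nu$ still converges to $\nu_{t_1}$. So on a fixed neighborhood of $\om''$, the function $1+tg_{\tilde\nu}'$ is bounded below by a positive constant for all $0\le t\le t_1$. By (B3), the point
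$$x(t)=\om''+tg(t_1,\om'')$$
stays at a fixed positive distance from the support of $\tilde\nu\boxplus\semi_t$.

By Belinschi and Capitaine \cite[Theorem 1.1]{BC}, a fixed interval at a fixed positive distance from this support contains no eigenvalue of $\tilde C+\sqrt t\,W(1)$, with probability tending to $1$. Apply this on a fine grid of times and use Weyl's inequality in between. With probability tending to $1$, no eigenvalue crosses $x(t)$ for $0\le t\le t_1$. So exactly $k-1$ eigenvalues of $\tilde C+\sqrt{t_1}\,W(1)$ lie below $x(t_1)=x''$. The lemma follows from $\tilde C\le C$.
\end{proof}

\noindent{\it Proof of Proposition \ref{gap}:} There is a weak neighborhood $\mathcal O$ of $\nu_{t_1}$ such that, for large $n$,
$$\nu^n_{t_1}\in\mathcal O\ \text{ and }\ c_k(t_1)\ge\om'\quad\Longrightarrow\quad\BP(\lb_k(t_1)\ge x''\,|\,B)\ge\tfrac12 .$$
Otherwise a diagonal sequence would contradict Lemma \ref{outlier}. For measures with uniformly bounded support, membership in $\mathcal O$ is implied by closeness of the Cauchy transforms at finitely many points, which can be taken in $\mathcal D$. So $\BP(\nu^n_{t_1}\notin\mathcal O)=O(n^{-2})$ by Lemma \ref{source}. Hence
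$$\BP(c_k(t_1)\ge\om')\le2\,\BP(\lb_k(t_1)\ge x'')+O(n^{-2}),$$
and Lemma \ref{noout} gives (\ref{goal}).\qed

\end{document}
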